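\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Optimal period bounds for Lipschitz equations of arbitrary order in Banach spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the shortest period that a non-constant solution of
$x^{(n)}=f(x,x',\dots,x^{(n-1)})$ can have in a Banach space, given the Lipschitz constants of $f$. The bound is expressed by the spectral radius of an explicit positive operator. It is attained in $\ell^\infty$ and approached in $\R^N$ with the maximum norm. For $x^{(n)}=f(x)$ this settles the odd orders $n\geq3$: the best constant is strictly smaller than the Hilbert space value $2\pi$, and the difference is asymptotic to $\pi/(n4^{n+1})$. For $x''=f(x,x')$ the bound is given by an elementary equation.
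\end{abstract}

\section{Introduction.}

The minimal period problem asks how fast a solution of an autonomous differential equation can close up when only the Lipschitz constant of the equation is known. Let $X$ be a Banach space, let $f:X\to X$ be $L$-Lipschitz, and consider
\begin{equation}\label{pure}
x^{(n)}=f(x).
\end{equation}
If $T$ is the period of a non-constant solution, the product $TL^{1/n}$ does not depend on the unit of time. We write $c_n$ for its infimum over all $X$, $f$ and $x$.

For $n=1$ the answer is classical. Yorke \cite{Yor} proved $TL\geq2\pi$ in Euclidean space. Lasota and Yorke \cite{LY} extended this to Hilbert spaces and obtained $c_1\geq4$, which Busenberg and Martelli \cite{BM} improved to $4.5$. Busenberg, Fisher and Martelli then proved $c_1\geq6$ in \cite{BFM1}, and $c_1=6$ in \cite{BFM2} by means of an orbit in $L^1$. Strictly convex spaces and $L^p$ spaces were considered by Nieuwenhuis, Robinson and Steinerberger \cite{NRS}, and parabolic equations by Robinson and Vidal-L\'opez \cite{RV} and by Herzog and Kunstmann \cite{HK}.

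For higher orders, Mawhin and Walter \cite{MW} showed that the constant for inner product norms is still $2\pi$. When $n$ is even, Zevin and Pinsky \cite{ZP} obtained the same constant for the maximum norm, and Zevin \cite{Z1} for an arbitrary norm in finite dimension; see also the accounts in \cite{NRS,Z2}. Bravyi \cite{Bra} found the optimal constants in every order for the larger class of equations with an arbitrary deviating argument. To our knowledge, $c_n$ has not been determined for any odd $n\geq3$, nor has the optimal bound when $f$ depends both on $x$ and on its derivatives. The purpose of this article is to solve these two problems.

The Lipschitz condition compares the increments of $x^{(n)}$ with those of the lower derivatives. In the other direction, an increment of a periodic primitive is a superposition of increments of its derivative. We use the superposition given by the level sets of a Bernoulli kernel, which is the device behind the Korneichuk--Stechkin lemma of approximation theory \cite{Kor,BBK}. The two comparisons together give a linear inequality for a scalar function.

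The main point is that nothing is lost in this inequality. A symmetry of second differences shows that the operators involved preserve concavity. Their principal eigenfunction is therefore the distance function of a closed curve in $L^1$, and for this curve the estimates are equalities for all primitives at once. The same symmetry provides a left eigenvector, with which the constants can be evaluated.

\section{Hypotheses and main result.}

Let $n\geq1$ and let $L_1,\dots,L_n$ be non-negative numbers, not all zero. Let $X$ be a real Banach space and $D$ any subset of $X^n$, whose points are written $u=(u_0,\dots,u_{n-1})$. We consider
\begin{equation}\label{ode}
x^{(n)}=f(x,x',\dots,x^{(n-1)})
\end{equation}
under the following two hypotheses.\medskip

\noindent$(H_1)$ \textit{The map $f:D\to X$ satisfies}
\[
\|f(u)-f(v)\|\leq\sum_{j=1}^nL_j\|u_{n-j}-v_{n-j}\|,\qquad u,v\in D.
\]
$(H_2)$ \textit{The function $x\in C^n(\R,X)$ is non-constant and $T$-periodic, $T>0$. The curve $(x,\dots,x^{(n-1)})$ lies in $D$, and $x$ solves (\ref{ode}).}\medskip

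Equation (\ref{pure}) is the case $L_n=L$ and $L_j=0$ for $j<n$. For comparison, define $T_H>0$ by
\[
\sum_{j=1}^nL_j\Big(\frac{T_H}{2\pi}\Big)^j=1.
\]

\begin{remark}{\rm
If $X$ is a Hilbert space then $T\geq T_H$. As in \cite{BFM1}, this follows from Wirtinger's inequality applied to $x(\cdot+h)-x$ and its derivatives. Uniform circular motion gives equality.}
\end{remark}

To state the result for Banach spaces we need some notation. Let $\TT=\R/2\pi\mathbb{Z}$. For a function $g$ on $\TT$ and $0\leq h\leq2\pi$, put
\[
\delta_hg(t)=g(t+h/2)-g(t-h/2).
\]
The Bernoulli functions and their differences are
\begin{equation}\label{bern}
b_j(u)=\frac1{2\pi}\sum_{k\neq0}\frac{e^{iku}}{(ik)^j}\quad(j\geq1),
\qquad F_{j,h}=\delta_hb_{j+1}\quad(j\geq0).
\end{equation}
Let $\ell_{j,h}(\lambda)$ be the Lebesgue measure of $\{u\in\TT:F_{j,h}(u)>\lambda\}$. On the space
\[
E=\{w\in C([0,2\pi],\R):\ w(0)=0,\ w(2\pi-h)=w(h)\},
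\]
with the uniform norm, we define for $j\geq1$
\begin{equation}\label{defA}
(A_jw)(h)=\int_\R w(\ell_{j,h}(\lambda))\,d\lambda .
\end{equation}
The integrand vanishes outside the range of $F_{j,h}$. By Lemma \ref{kernel} below, $A_j$ is a bounded positive operator on $E$. Our main result is the following.

\begin{theorem}\label{main}
There is a unique $T_*=T_*(L_1,\dots,L_n)>0$ for which the operator
\[
\sum_{j=1}^nL_j\Big(\frac{T_*}{2\pi}\Big)^jA_j
\]
has spectral radius $1$. It has the following properties.
\begin{enumerate}
\item[(i)] Under $(H_1)$ and $(H_2)$ we have $T\geq T_*$.
\item[(ii)] For $X=\ell^\infty$ there is a map $f$, satisfying $(H_1)$ on the whole of $X^n$, such that (\ref{ode}) has a solution of least period $T_*$. The same holds in an $L^1$ space, with $D$ equal to the orbit.
\item[(iii)] For every $T>T_*$ there are an integer $N$ and a map $f$, satisfying $(H_1)$ on the whole of $(\R^N)^n$ for the maximum norm, such that (\ref{ode}) has a solution of least period $T$.
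\item[(iv)] We have $T_*\leq T_H$, with equality if and only if $L_j=0$ for all odd $j$.
\end{enumerate}
\end{theorem}

In the two most classical cases the bound can be made more explicit.

\begin{theorem}\label{values}
(a) Let $r_n$ be the spectral radius of $A_n$. Then $c_n=2\pi r_n^{-1/n}$. In particular $c_1=6$, and $c_n=2\pi$ for even $n$. For odd $n\geq3$ we have
\[
6.26<2\pi\,\zeta(2n)^{-\frac1{2n}}\leq c_n<2\pi,
\]
where $\zeta$ is the Riemann zeta function, and
\begin{equation}\label{asym}
c_n=2\pi-\frac{\pi}{n\,4^{n+1}}+\Oo\Big(\frac1{n\,9^n}\Big).
\end{equation}
(b) For $n=2$ and $L_1,L_2>0$ we have $T_*=4\theta/\sqrt{L_2}$, where $\theta$ is the unique solution in $(0,\pi/2)$ of
\begin{equation}\label{theta}
\frac{\tan\theta-\theta}{\theta^2}=\frac{\sqrt{L_2}}{2L_1}.
\end{equation}
\end{theorem}

\begin{remark}{\rm
The values $6$ and $2\pi$ in (a) are the known ones recalled in the introduction; our proofs do not use them. For odd $n\geq3$ the constant is characterized by a linear eigenvalue problem, and we do not have a closed form for it. The theorems concern the class of all Banach spaces. They do not give the best constant for a prescribed norm, such as that of $\ell^p$.}
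\end{remark}

\section{Integral representation.}

We have $b_1(u)=(\pi-u)/2\pi$ on $(0,2\pi)$, and $b_{j+1}$ is the primitive of $b_j$ with mean zero. Hence, almost everywhere on $(-\pi,\pi)$,
\begin{equation}\label{F0}
F_{0,h}=\mathbf 1_{(-h/2,h/2)}-\frac h{2\pi}.
\end{equation}
For $j\geq1$, the function $F_{j,h}$ is the primitive of $F_{j-1,h}$ with mean zero. Since $b_{j+1}$ is Lipschitz on $\TT$, we also have
\begin{equation}\label{size}
|F_{j,h}|\leq\|b_j\|_\infty\,\tau(h),\qquad\tau(h)=\min(h,2\pi-h).
\end{equation}

\begin{lemma}\label{uni}
Let $j\geq1$ and $0<h<2\pi$. The circle is the union of two arcs such that $F_{j,h}$ is strictly increasing on the first and strictly decreasing on the second.
\end{lemma}

\pf By (\ref{F0}), $F_{0,h}$ is positive on an open arc and negative on the complementary open arc. If $F_{j-1,h}$ has this property, its primitive $F_{j,h}$ has the stated monotonicity. Being continuous and of mean zero, $F_{j,h}$ is then also positive on an open arc and negative on the complementary open arc. The lemma follows by induction.\fin

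Let $I$ be the range of $F_{j,h}$. For $\lambda$ in the interior of $I$, the set $\{F_{j,h}>\lambda\}$ is thus an arc $(\alpha(\lambda),\beta(\lambda))$ of length $\ell_{j,h}(\lambda)$, whose endpoints depend continuously on $\lambda$. The function $\ell_{j,h}$ is a decreasing homeomorphism from $I$ onto $[0,2\pi]$. In particular, for $w\in E$,
\begin{equation}\label{strict}
w\geq0,\ w\neq0\quad\Longrightarrow\quad(A_jw)(h)>0\ \text{ for }0<h<2\pi.
\end{equation}

To a continuous function $g:\TT\to X$ we associate
\[
\omega_g(h)=\max_{t}\|g(t+h)-g(t)\|,\qquad0\leq h\leq2\pi.
\]
By periodicity $\omega_g\in E$. The next lemma is a periodic form of the Korneichuk--Stechkin inequality; see \cite{Kor}, and \cite{BBK} for vector-valued functions. For $j=1$ the identity in its proof is the one used in \cite{BFM1}.

\begin{lemma}\label{KS}
Let $j\geq1$. For every continuous $g:\TT\to X$ and $0\leq h\leq2\pi$,
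\begin{equation}\label{KSeq}
\Big\|\int_\TT F_{j-1,h}(u)g(u)\,du\Big\|\leq(A_j\omega_g)(h).
\end{equation}
Consequently, if $y\in C^j(\TT,X)$ and $g=y^{(j)}$, then $\omega_y\leq A_j\omega_g$.
\end{lemma}

\pf We may assume $0<h<2\pi$. Since $F_{j-1,h}=F_{j,h}'$, the substitution $\lambda=F_{j,h}(u)$ on each of the two arcs of Lemma \ref{uni} gives
\[
\int_\TT F_{j-1,h}(u)g(u)\,du=\int_I\big(g(\alpha(\lambda))-g(\beta(\lambda))\big)\,d\lambda .
\]
The last integrand has norm at most $\omega_g(\ell_{j,h}(\lambda))$, which proves (\ref{KSeq}). If $g=y^{(j)}$, then $y$ differs from the convolution $b_j*g$ by a constant. Therefore
\[
\delta_hy(t)=\int_\TT F_{j-1,h}(u)g(t-u)\,du,
\]
and it remains to apply (\ref{KSeq}) to $g(t-\cdot)$.\fin

\section{Concavity and the principal eigenvalue.}

For $j\geq0$ and $h,a\in[0,2\pi]$ we introduce
\begin{equation}\label{defK}
K_j(h,a)=\frac12\int_\TT|\delta_aF_{j,h}(u)|\,du=\frac12\int_\TT|\delta_a\delta_hb_{j+1}(u)|\,du .
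\end{equation}
Difference operators commute, so that
\begin{equation}\label{sym}
K_j(h,a)=K_j(a,h).
\end{equation}
By (\ref{F0}), $2K_0(h,a)$ is the measure of the symmetric difference of an arc of length $h$ and its translate by $a$. Hence
\[
K_0(h,a)=\min(h,\,2\pi-h,\,a,\,2\pi-a).
\]

Let $\mathcal C$ be the closed cone of concave functions in $E$. The piecewise linear elements of $E$ are the linear combinations of the functions $K_0(\cdot,a)$, $0<a\leq\pi$. The concave ones are those with non-negative coefficients. These two families are dense in $E$ and in $\mathcal C$ respectively.

If $d\in\mathcal C$ is Lipschitz, its right derivative on $[0,\pi)$ is bounded, non-negative and non-increasing. It therefore equals $m((h,\pi])$ for a finite positive measure $m$ on $(0,\pi]$, and by integration
\begin{equation}\label{rep}
d(h)=\int K_0(h,a)\,dm(a),\qquad0\leq h\leq2\pi.
\end{equation}

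\begin{lemma}\label{kernel}
Let $j\geq1$. The operator $A_j$ is bounded and positive on $E$, it maps $\mathcal C$ into itself, and
\begin{equation}\label{bound}
|A_jw|\leq C_j\|w\|_\infty\,\tau,\qquad w\in E.
\end{equation}
If $d$ is given by (\ref{rep}), then
\begin{equation}\label{AK}
(A_jd)(h)=\int K_j(h,a)\,dm(a).
\end{equation}
\end{lemma}

\pf Positivity is clear, and (\ref{bound}) follows from (\ref{defA}) and (\ref{size}). We insert in (\ref{defK}) the identity
\[
|p-q|=\int_\R|\mathbf 1_{p>\lambda}-\mathbf 1_{q>\lambda}|\,d\lambda .
\]
Since $\{F_{j,h}>\lambda\}$ is an arc, Fubini's theorem gives
\begin{equation}\label{layer}
K_j(h,a)=\int_\R K_0(\ell_{j,h}(\lambda),a)\,d\lambda .
\end{equation}
This says that $A_j$ maps $K_0(\cdot,a)$ to $K_j(\cdot,a)$, and (\ref{AK}) follows by integration against $m$.

We now exchange $h$ and $a$ in (\ref{layer}). By (\ref{sym}),
\[
K_j(h,a)=\int_\R K_0(h,\ell_{j,a}(\lambda))\,d\lambda .
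\]
Each integrand is a $1$-Lipschitz element of $\mathcal C$ as a function of $h$, and it vanishes for $\lambda$ outside a bounded interval. Thus $K_j(\cdot,a)\in\mathcal C$. By density and (\ref{bound}), we conclude that $A_jE\subset E$ and $A_j\mathcal C\subset\mathcal C$.\fin

The existence part of the next lemma is the usual fixed point argument of Krein--Rutman theory \cite{KR}, carried out in the cone $\mathcal C$.

\begin{lemma}\label{eigen}
Let $\mu_1,\dots,\mu_n\geq0$ be not all zero, and let $r=r(\mu)$ be the spectral radius of $A=\sum_j\mu_jA_j$. Then $r>0$, and there is a non-zero Lipschitz function $d\in\mathcal C$ such that $Ad=rd$. The measure $m$ attached to $d$ by (\ref{rep}) satisfies
\begin{equation}\label{left}
\int Aw\,dm=r\int w\,dm,\qquad w\in E.
\end{equation}
Moreover $\int w\,dm>0$ whenever $w\in E$ is non-negative and non-zero.
\end{lemma}

\pf The set $\Sigma=\{w\in\mathcal C:w(\pi)=1\}$ is closed and convex, and its elements satisfy $\tau/\pi\leq w\leq1$. On $\Sigma$ we have $(Aw)(\pi)\geq(A\tau)(\pi)/\pi>0$ by (\ref{strict}). So $w\mapsto Aw/(Aw)(\pi)$ is a continuous map of $\Sigma$ into itself. By (\ref{bound}), its values are concave functions bounded by a fixed multiple of $\tau$. They are therefore uniformly Lipschitz and form a relatively compact set. Schauder's theorem gives a Lipschitz $d\in\Sigma$ and $\rho>0$ with $Ad=\rho d$.

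As $d\geq\tau/\pi$, the estimate (\ref{bound}) gives $|Aw|\leq C\|w\|_\infty d$ for all $w\in E$. By positivity, $|A^{p+1}w|\leq C\|w\|_\infty\rho^pd$ for all $p\geq0$. Hence $\rho=r$.

For $w=K_0(\cdot,a)$, formulas (\ref{layer}), (\ref{sym}) and (\ref{AK}) give
\[
\int Aw\,dm=\sum_j\mu_j\int K_j(a,h)\,dm(h)=(Ad)(a)=r\,d(a)=r\int w\,dm .
\]
This proves (\ref{left}) by density. The last assertion follows from (\ref{left}) and (\ref{strict}), since $m\neq0$.\fin

\begin{remark}\label{test}{\rm
Let $w\in E$ be non-negative and non-zero. Integrating against $m$, we see that $Aw\geq\rho w$ implies $r\geq\rho$, and that $Aw\leq\rho w$ implies $r\leq\rho$. In both cases the inequality is strict unless $Aw=\rho w$. Taking for $w$ the eigenfunction of another choice of $\mu$, we find that $r(\mu)$ is non-decreasing in each $\mu_j$.}
\end{remark}

\section{Estimates on the first harmonics.}

We write $s_k(h)=\sin(kh/2)$ and $s=s_1$, so that $|s_k|\leq ks$ on $[0,2\pi]$. The functions $s_k$ with $k$ odd belong to $E$, and by Fej\'er's theorem they span a dense subspace.

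\begin{lemma}\label{harm}
Let $j\geq1$.
\begin{enumerate}
\item[(i)] If $j$ is even, then $A_js_k=k^{-j}s_k$ for all odd $k$.
\item[(ii)] If $j$ is odd, then $A_js\geq s$, and the inequality is strict for $h\notin\{0,\pi,2\pi\}$.
\item[(iii)] In all cases
\begin{equation}\label{pars}
(A_js)^2+\frac19(A_js_3)^2\leq\sum_{k\geq1}\frac{s_k^2}{k^{2j+2}} .
\end{equation}
\end{enumerate}
\end{lemma}

\pf Fix $0<h<2\pi$ and write $F=F_{j,h}$ and $\ell=\ell_{j,h}$. Let $\gamma(\lambda)\in\TT$ be the midpoint of the arc $\{F>\lambda\}$. By (\ref{bern}), for $k\geq1$,
\[
\widehat F(k):=\int_\TT F(u)e^{-iku}\,du=2\,i^{-j}k^{-j-1}s_k(h).
\]
We compute the same coefficient from $F=\min F+\int_I\mathbf 1_{\{F>\lambda\}}\,d\lambda$ and obtain
\begin{equation}\label{coef}
i^{-j}k^{-j}s_k(h)=\int_Is_k(\ell(\lambda))\,e^{-ik\gamma(\lambda)}\,d\lambda .
\end{equation}

If $j$ is even, then $F$ is even, so the continuous function $\gamma$ is identically $0$ or identically $\pi$. For odd $k$, (\ref{coef}) then reads $(A_js_k)(h)=\pm k^{-j}s_k(h)$, with a sign independent of $k$. The case $k=1$ shows that the sign is $+$. This proves (i).

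Let $j$ be odd. Taking absolute values in (\ref{coef}) with $k=1$ gives $s(h)\leq(A_js)(h)$. If equality holds, then $e^{-i\gamma(\lambda)}=i^{-j}$ for all $\lambda$, and so $e^{-2i\gamma(\lambda)}=-1$. For $k=2$ the right side of (\ref{coef}) is then real, while the left side is purely imaginary. Hence $\sin h=0$, that is $h=\pi$. This proves (ii).

Finally let $F^*$ be the symmetric decreasing rearrangement of $F$, obtained by centering all the arcs $\{F>\lambda\}$ at $0$. It has the same mean and the same $L^2$ norm as $F$. The computation above gives $\widehat{F^*}(k)=2k^{-1}(A_js_k)(h)$ for odd $k$. We apply Parseval's identity to $F$ and $F^*$, and keep only the terms $k=1$ and $k=3$ for $F^*$. This gives (\ref{pars}).\fin

For large odd orders, the inequality (\ref{pars}) is nearly an equality.

\begin{lemma}\label{expan}
Uniformly for $0\leq h\leq2\pi$ and odd $n\geq3$, we have
\begin{gather*}
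(A_ns)(h)=s(h)\Big(1+\frac{\cos^2(h/2)}{2\cdot4^n}+\Oo(9^{-n})\Big),\\
(A_ns_3)(h)=s(h)\,\Oo(3^{-n}).
\end{gather*}
\end{lemma}

\pf Let $0<h<2\pi$ and $\varepsilon=2^{-n}\cos(h/2)$, so that $2^{-n}s_2(h)=2\varepsilon s(h)$. Using $|s_k|\leq ks$ for $k\geq3$, we get from (\ref{pars})
\begin{equation}\label{upper}
(A_ns)^2+\frac19(A_ns_3)^2\leq s^2\big(1+\varepsilon^2+C\,9^{-n}\big).
\end{equation}
We claim that
\begin{equation}\label{lower}
A_ns\geq s\Big(1+\frac{\varepsilon^2}2-C\,12^{-n}\Big).
\end{equation}
Both assertions of the lemma follow from (\ref{upper}) and (\ref{lower}).

For $\varepsilon=0$ the claim is contained in Lemma \ref{harm}. Otherwise put $\rho=2\varepsilon$, so that $0<|\rho|\leq1/4$, and
\[
\psi(u)=-\rho^{-1}\,|1-\rho e^{iu}|.
\]
We have $|\psi(u)-\psi(v)|\leq|e^{iu}-e^{iv}|$, that is $\omega_\psi\leq2s$. Write $(1-z)^{1/2}=\sum_{l\geq0}a_lz^l$, where $a_0=1$, $a_1=-1/2$, $a_2=-1/8$ and $|a_l|\leq1$. Multiplying the series at $z=\rho e^{iu}$ and at $z=\rho e^{-iu}$, we find $\psi=\psi_0+\sum_{k\geq1}\psi_k\cos ku$ with
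\[
\psi_k=-2\sum_{l\geq0}a_la_{l+k}\,\rho^{2l+k-1},\qquad k\geq1.
\]
In particular
\[
\psi_1=1-\frac{\rho^2}8+\Oo(\rho^4),\qquad
\psi_2=\frac\rho4+\Oo(|\rho|^3),\qquad|\psi_k|\leq3|\rho|^{k-1}.
\]
Since $n$ is odd, (\ref{bern}) gives
\[
F_{n-1,h}(u)=\pm\frac2\pi\sum_{k\geq1}\frac{s_k(h)}{k^n}\cos ku .
\]
We apply (\ref{KSeq}) to $g=\psi$ and divide by $2s(h)$. This yields
\[
\frac{(A_ns)(h)}{s(h)}\geq\sum_{k\geq1}\frac{\psi_k\,s_k(h)}{k^n\,s(h)}
=1-\frac{\rho^2}8+\frac{\rho\varepsilon}2+\Oo(\rho^4+3^{-n}\rho^2).
\]
As $\rho=2\varepsilon=\Oo(2^{-n})$, this is (\ref{lower}).\fin

\noindent\textbf{Example.} The first two operators are elementary. The function $F_{1,h}$ is affine on each of its two arcs of monotonicity, and its range has length $h(2\pi-h)/2\pi$. So $\ell_{1,h}$ is affine on this range, and
\begin{equation}\label{A1}
(A_1w)(h)=\frac{h(2\pi-h)}{4\pi^2}\int_0^{2\pi}w(a)\,da .
\end{equation}
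By Lemma \ref{harm}(i) and density, $v=A_2w$ is the solution of
\begin{equation}\label{A2}
-4v''=w,\qquad v(0)=v(2\pi)=0,
\end{equation}
and $A_{2p}=A_2^p$. The operators of odd order do not factor in this way. For instance, the rank one operator $A_1A_2$ has spectral radius $(2\pi)^3/240>1.03$, whereas Theorem \ref{values} gives $r_3\leq\zeta(6)^{1/2}<1.01$. Thus the third order bound cannot be obtained by chaining the optimal estimates of orders one and two.

\section{Proof of the main results.}

\textbf{Definition of $T_*$.}\\
For $T>0$ put $\mu_j(T)=L_j(T/2\pi)^j$ and $R(T)=r(\mu(T))$. The function $r$ is positive and homogeneous of degree one. By Remark \ref{test} it is monotone, so that
\[
\sigma R(T)\leq R(\sigma T)\leq\sigma^nR(T),\qquad\sigma\geq1.
\]
Hence $R$ is a continuous increasing bijection of $(0,\infty)$, and $R(T_*)=1$ defines $T_*$ uniquely.\medskip

\noindent\textbf{The lower bound.}\\
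Assume $(H_1)$ and $(H_2)$. Put $y(t)=x(Tt/2\pi)$ and $g=y^{(n)}$. The function $g$ is not constant, since otherwise $y$ would be a periodic polynomial. So $\omega_g\neq0$. By $(H_1)$ and Lemma \ref{KS},
\[
\omega_g\leq\sum_{j=1}^n\mu_j(T)\,\omega_{y^{(n-j)}}\leq\sum_{j=1}^n\mu_j(T)\,A_j\omega_g .
\]
Remark \ref{test} gives $R(T)\geq1$, that is $T\geq T_*$. This proves Theorem \ref{main}(i).\medskip

\noindent\textbf{Extremal equations.}\\
After a change of the unit of time we may assume $T_*=2\pi$. Then $A=\sum_jL_jA_j$ has spectral radius $1$. Let $d$ and $m$ be given by Lemma \ref{eigen}.\smallskip

\noindent\textit{Case of $L^1$.} The construction extends to all orders the use of $L^1$ made in \cite{BFM2}. Let $Y$ be the $L^1$ space of $\TT\times(0,\pi]$ for the measure $\frac12\,du\,dm(a)$. For $0\leq j\leq n$ we define $y_j:\TT\to Y$ by
\[
y_j(t)(u,a)=F_{j,a}(t-u).
\]
With the convention $A_0=\mathrm{Id}$, formulas (\ref{defK}), (\ref{sym}), (\ref{rep}) and (\ref{AK}) give, for all $t$ and $h$,
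\begin{equation}\label{exact}
\|\delta_hy_j(t)\|_Y=\int K_j(h,a)\,dm(a)=(A_jd)(h).
\end{equation}
In particular each $y_j$ is continuous. It is also injective on $\TT$, because $A_jd>0$ on $(0,2\pi)$. Since $F_{j,a}$ is a primitive of $F_{j-1,a}$, Fubini's theorem gives $y_j(t)-y_j(0)=\int_0^ty_{j-1}$ in $Y$. So $x=y_n$ is of class $C^n$, has least period $2\pi$, and satisfies $x^{(n-j)}=y_j$. By (\ref{exact}), the equation $d=Ad$ says that, for all $t,t'$,
\begin{equation}\label{orbit}
\|x^{(n)}(t)-x^{(n)}(t')\|=\sum_{j=1}^nL_j\|x^{(n-j)}(t)-x^{(n-j)}(t')\|.
\end{equation}
Put $\Gamma=(x,\dots,x^{(n-1)})$ and $D=\Gamma(\TT)$. The formula $f(\Gamma(t))=x^{(n)}(t)$ defines a map satisfying $(H_1)$, and $x$ solves (\ref{ode}).\smallskip

\noindent\textit{Case of $\ell^\infty$.} The space $Y$ is separable, so it embeds linearly and isometrically in $\ell^\infty$. We regard $x$ as a curve in $\ell^\infty$, with coordinates $x_i$. On $(\ell^\infty)^n$ consider the seminorm $p(u)=\sum_jL_j\|u_{n-j}\|$. We extend each coordinate of $f$ by McShane's formula
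\begin{equation}\label{ext}
f_i(u)=\min_{t\in\TT}\big(x_i^{(n)}(t)+p(u-\Gamma(t))\big).
\end{equation}
Then $|f_i(u)-f_i(v)|\leq p(u-v)$, and $f_i(\Gamma(t))=x_i^{(n)}(t)$ by (\ref{orbit}). So $f=(f_i)$ takes its values in $\ell^\infty$ and satisfies $(H_1)$ everywhere. This proves Theorem \ref{main}(ii). Only the inequality $\leq$ in (\ref{orbit}) was used in this extension.\smallskip

\noindent\textit{Case of $\R^N$.} Let $T>2\pi$ and write $2\pi/T=1-\eta$. For $1\leq j\leq n$, the map $(t,h)\mapsto h^{-1}\delta_hy_j(t)$ extends continuously to the compact set $\TT\times[0,\pi]$, with value $y_{j-1}(t)\neq0$ at $h=0$. By (\ref{exact}) it vanishes nowhere. Hence the unit vectors
\[
\frac{y_j(t)-y_j(t')}{\|y_j(t)-y_j(t')\|},\qquad t\neq t'\text{ in }\TT,\quad1\leq j\leq n,
\]
form a relatively compact subset of $Y$. Choose in it a finite $\eta$-net $v_1,\dots,v_N$, and functionals $\phi_i$ of norm one with $\phi_i(v_i)=1$. The map $\Pi=(\phi_1,\dots,\phi_N)$ has norm at most one from $Y$ to $\R^N$ with the maximum norm. Moreover $\|\Pi v\|\geq1-\eta$ for each of the unit vectors $v$ above.

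Put $z(t)=\Pi x((1-\eta)t)$. This function has least period $T$, and (\ref{orbit}) gives
\[
\|z^{(n)}(t)-z^{(n)}(t')\|\leq\sum_{j=1}^n(1-\eta)^{j-1}L_j\|z^{(n-j)}(t)-z^{(n-j)}(t')\|.
\]
Since $(1-\eta)^{j-1}\leq1$, formula (\ref{ext}) applied to $z$ provides the required map $f$. This proves Theorem \ref{main}(iii).\medskip

\noindent\textbf{Comparison with Hilbert spaces.}\\
Let $A=\sum_j\mu_j(T_H)A_j$. Since $\sum_j\mu_j(T_H)=1$, Lemma \ref{harm} gives $As\geq s$, and $As=s$ if and only if $L_j=0$ for all odd $j$. By Remark \ref{test}, $R(T_H)\geq1$, with equality under the same condition. This completes the proof of Theorem \ref{main}.\fin

\noindent\textbf{The equation $x^{(n)}=f(x)$.}\\
Here $R(T)=L(T/2\pi)^nr_n$, so Theorem \ref{main} gives $c_n=2\pi r_n^{-1/n}$. By (\ref{A1}), $h(2\pi-h)$ is an eigenfunction of $A_1$ with eigenvalue $\pi/3$. Hence $r_1=\pi/3$ and $c_1=6$. By Theorem \ref{main}(iv), $c_n=2\pi$ for even $n$ and $c_n<2\pi$ for odd $n$.

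From (\ref{pars}) and $|s_k|\leq ks$ we get $A_ns\leq\zeta(2n)^{1/2}s$. Thus $r_n\leq\zeta(2n)^{1/2}$, which is the stated lower bound for $c_n$. This bound increases with $n$, and for $n=3$ it equals $2\cdot945^{1/6}>6.26$.

Let now $n\geq3$ be odd. Let $m$ be the measure of Lemma \ref{eigen} for $A=A_n$, multiplied by a constant so that $\int s\,dm=1$. By (\ref{left}), Lemma \ref{expan} and $r_n\geq1$,
\[
\int s_3\,dm=r_n^{-1}\int A_ns_3\,dm=\Oo(3^{-n}).
\]
Since $4\cos^2(h/2)\,s(h)=s(h)+s_3(h)$, a second use of (\ref{left}) and Lemma \ref{expan} gives
\[
r_n=\int A_ns\,dm=1+\frac1{8\cdot4^n}\int(s+s_3)\,dm+\Oo(9^{-n})
=1+\frac1{8\cdot4^n}+\Oo(9^{-n}).
\]
Substituting this in $c_n=2\pi r_n^{-1/n}$, we obtain (\ref{asym}). This proves Theorem \ref{values}(a).\medskip

\noindent\textbf{The equation $x''=f(x,x')$.}\\
The left side of (\ref{theta}) has a power series with non-negative coefficients, and it increases from $0$ to $\infty$ on $(0,\pi/2)$. So $\theta$ exists and is unique. Put $T=4\theta/\sqrt{L_2}$ and $\mu_j=\mu_j(T)$. By (\ref{theta}),
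\[
\mu_2=\frac{4\theta^2}{\pi^2},\qquad\mu_1=\frac{\theta^3}{\pi(\tan\theta-\theta)}.
\]
The function $w(h)=\cos\big(\theta(h-\pi)/\pi\big)-\cos\theta$ is a non-negative and non-zero element of $E$. It satisfies
\[
\int_0^{2\pi}w(a)\,da=\frac{2\pi\cos\theta}{\theta}(\tan\theta-\theta),
\]
and therefore
\[
-w''=\frac{\theta^2}{\pi^2}(w+\cos\theta)=\frac{\mu_2}4\,w+\frac{\mu_1}{2\pi^2}\int_0^{2\pi}w(a)\,da .
\]
By (\ref{A1}) and (\ref{A2}), the functions $w$ and $\mu_1A_1w+\mu_2A_2w$ have the same second derivative. Both vanish at $0$ and $2\pi$, so they are equal. Remark \ref{test} gives $R(T)=1$, that is $T=T_*$. This proves Theorem \ref{values}(b).\fin

\begin{thebibliography}{99}

\bibitem{BBK} V. Babenko, V. Babenko and O. Kovalenko, Korneichuk--Stechkin lemma, Ostrowski and Landau inequalities, and optimal recovery problems for $L$-space valued functions, arXiv:2006.14581.

\bibitem{Bra} E. Bravyi, On periods of non-constant solutions to functional differential equations, Electron. J. Qual. Theory Differ. Equ. (2017), No. 14, 1--10.

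\bibitem{BFM1} S. Busenberg, D. Fisher and M. Martelli, Better bounds for periodic solutions of differential equations in Banach spaces, Proc. Amer. Math. Soc. 98 (1986) 376--378.

\bibitem{BFM2} S. Busenberg, D. Fisher and M. Martelli, Minimal periods of discrete and smooth orbits, Amer. Math. Monthly 96 (1989) 5--17.

\bibitem{BM} S. Busenberg and M. Martelli, Bounds for the period of periodic orbits of dynamical systems, J. Differential Equations 67 (1987) 359--371.

\bibitem{HK} G. Herzog and P. C. Kunstmann, Minimal periods for semilinear parabolic equations, Arch. Math. 122 (2024) 559--573.

\bibitem{Kor} N. Korneichuk, Exact Constants in Approximation Theory, Cambridge University Press, 1991.

\bibitem{KR} M. G. Krein and M. A. Rutman, Linear operators leaving invariant a cone in a Banach space, Amer. Math. Soc. Transl. 26 (1950).

\bibitem{LY} A. Lasota and J. A. Yorke, Bounds for periodic solutions of differential equations in Banach spaces, J. Differential Equations 10 (1971) 83--91.

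\bibitem{MW} J. Mawhin and W. Walter, A general symmetry principle and some implications, J. Math. Anal. Appl. 186 (1994) 778--798.

\bibitem{NRS} M. A. C. Nieuwenhuis, J. C. Robinson and S. Steinerberger, Minimal periods for ordinary differential equations in strictly convex Banach spaces and explicit bounds for some $\ell^p$-spaces, arXiv:1210.6582.

\bibitem{RV} J. C. Robinson and A. Vidal-L\'opez, Minimal periods of semilinear evolution equations with Lipschitz nonlinearity, J. Differential Equations 220 (2006) 396--406.

\bibitem{Yor} J. A. Yorke, Periods of periodic solutions and the Lipschitz constant, Proc. Amer. Math. Soc. 22 (1969) 509--512.

\bibitem{Z1} A. A. Zevin, Minimal periods of solutions of Lipschitzian differential equations in a vector space with an arbitrary norm, Dokl. Akad. Nauk 444 (2012) 602--604.

\bibitem{Z2} A. A. Zevin, Minimal period of solutions to Lipschitz differential equations with arbitrary vector norm, arXiv:1911.12081.

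\bibitem{ZP} A. A. Zevin and M. A. Pinsky, Minimal periods of periodic solutions of some Lipschitzian differential equations, Appl. Math. Lett. 22 (2009) 1562--1566.

\end{thebibliography}
\end{document}
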